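\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Reverse Sobolev inequalities on the sphere]{A short proof of the sharp reverse Sobolev inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hang's theorem on the conformally covariant
operators of order $2m>n$ on $S^{n}$. For odd $n$, it gives a sharp Sobolev
inequality with negative exponent when $2m=n+1$ or $n+3$, and the instability
of every critical point when $2m\geq n+5$. After moving the barycenter of a
function to the origin, we test the second variation on spherical harmonics.
The proof uses no rearrangement, no moving spheres and no
Hardy--Littlewood--Sobolev inequality.
\end{abstract}
\maketitle

\section{Introduction}

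On the standard sphere $S^{n}\subset\mathbb{R}^{n+1}$, the conformally
covariant operator of order $2m$ is (see \cite{GJMS,Br})
\begin{equation}\label{eqP}
P_{2m}=\prod_{i=0}^{m-1}\left(-\Delta_{S^{n}}-\left(i+\frac{n}{2}\right)
\left(i-\frac{n}{2}+1\right)\right).
\end{equation}
For $2m<n$ it satisfies a sharp Sobolev inequality with exponent
$\frac{2n}{n-2m}$, and the constants are extremal (\cite{Lie,B}). In this note
$2m>n$, so the exponent is negative and $H^{m}(S^{n})$ embeds compactly in
$C(S^{n})$. Let $\mu$ be the standard measure on $S^{n}$, and let $E_{2m}(u)$
be the continuous extension of $\int_{S^{n}}uP_{2m}u\,d\mu$ to $H^{m}(S^{n})$.
On the open set $V_{m}=\{u\in H^{m}(S^{n}):u>0\}$ consider
\[
I_{2m}(u)=\left\vert u^{-1}\right\vert _{L^{\frac{2n}{2m-n}}(S^{n})}^{2}E_{2m}(u).
\]
For odd $n$ and smooth $u$, this is a negative constant times the volume
normalized total $Q$-curvature of order $2m$ of the metric
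$u^{-\frac{4}{2m-n}}g_{S^{n}}$.

The minimum of $I_{2}$ on $S^{1}$ was found in \cite{EHL,ACW}, and that of
$I_{4}$ on $S^{3}$ in \cite{YZ}; see also \cite{HY1,HY2}. Hang \cite{H} settled
all $m$ and $n$, and Frank, K\"onig and Tang \cite{FKT} treated non-integer
orders. To state Hang's result, write $J_{\phi}$ for the Jacobian of a M\"obius
transformation $\phi$ of $S^{n}$. A critical point $u$ of $I_{2m}$ is called
\emph{unstable} if $\frac{d^{2}}{dt^{2}}I_{2m}(u+t\varphi)|_{t=0}<0$ for some
$\varphi\in H^{m}(S^{n})$.

\begin{theorem}[Hang \cite{H}]\label{thm}
Let $m,n$ be positive integers with $2m>n$.
\begin{itemize}
\item[(i)] For $n$ odd and $m=\frac{n+1}{2}$, every $u\in V_{m}$ satisfies
\[
I_{n+1}(u)\geq I_{n+1}(1)=-\frac{(2n)!}{2^{2n+1}\,n!}
\left(\frac{2\pi^{\frac{n+1}{2}}}{\left(\frac{n-1}{2}\right)!}\right)^{\frac{n+1}{n}}.
\]
Equality holds exactly for $u=cJ_{\phi}^{-\frac{1}{2n}}$ with $c>0$ and $\phi$
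a M\"obius transformation.

\item[(ii)] For $n$ odd and $m=\frac{n+3}{2}$, every $u\in V_{m}$ satisfies
\[
I_{n+3}(u)\geq I_{n+3}(1)=\frac{3\,(2n+1)!}{2^{2n+3}\,n!}
\left(\frac{2\pi^{\frac{n+1}{2}}}{\left(\frac{n-1}{2}\right)!}\right)^{\frac{n+3}{n}}.
\]
Equality holds exactly for $u=cJ_{\phi}^{-\frac{3}{2n}}$ with $c>0$ and $\phi$
a M\"obius transformation.

\item[(iii)] For $n$ odd and $m\geq\frac{n+5}{2}$, every critical point of
$I_{2m}$ in $V_{m}$ is unstable. In particular there is no local minimizer.

\item[(iv)] For $n$ even, $P_{2m}\geq0$, and $\ker P_{2m}$ consists of the
restrictions to $S^{n}$ of the polynomials on $\mathbb{R}^{n+1}$ of degree at
most $m-\frac{n}{2}$. The minimizers of $I_{2m}$ are the positive elements of
this kernel, among them $u=1$.
\end{itemize}
\end{theorem}

The proofs in \cite{H,FKT} obtain a minimizer by passing to $\mathbb{R}^{n}$
and approximating Sobolev functions by functions that vanish near a point. For
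(i), (ii) and (iii) they then use Li's classification \cite{Li} of the
solutions of the Euler--Lagrange equation, which is proved by moving spheres.
The simplest earlier treatment of (i) and (ii) that we know is due to Gong,
Yang and Zhang \cite{GYZ}. They prove (ii) in a few lines from the barycenter
condition $\int_{S^{n}}ux\,d\mu=0$ of \cite[Section 4]{H}. They deduce (i) from
the sharp reversed Hardy--Littlewood--Sobolev inequality, whose proof by Dou
and Zhu \cite{DZ} again combines an existence theorem with moving spheres. For
(iii) we know of no earlier proof that avoids the classification.

The purpose of this note is to prove (i) and (iii) directly. For (i), the
barycenter condition and the Cauchy--Schwarz inequality keep functions of mean
one and negative energy between two positive constants, so a minimizer exists.
The second variation in the directions $x_{1},\dots,x_{n+1}$ and one more use
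of Cauchy--Schwarz show that it is constant. For (iii), the same second
variation formula is negative at some spherical harmonic of degree
$m-\frac{n+1}{2}$, whatever the critical point may be.

Combining a M\"obius normalization with test functions built from the
coordinates is an idea of Hersch \cite{He}. It was applied to second variations
by Chang and Yang \cite{CY} and by Frank and Lieb \cite{FL}; see also \cite{C}.
Frank and Lieb normalize the barycenter of the conformal volume and test with
$x_{j}u$. Here we normalize the barycenter of $u$ itself and test with $x_{j}$,
and no commutator identity is needed. Our proofs of (ii) and (iv) are those of
\cite{GYZ} and \cite{H} respectively, and are included for completeness.

Section \ref{sec2} collects the spectrum and Green's function of $P_{2m}$, the
barycenter normalization and the second variation. Theorem \ref{thm} is proved
in Section \ref{sec3}. Section \ref{sec4} contains remarks on non-integer
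orders and on the reversed Hardy--Littlewood--Sobolev inequality.

\section{Some preparations}\label{sec2}

From now on, an integral without limits is taken over $S^{n}$ with respect to
the probability measure $\mu/\mu(S^{n})$. We put
\[
\sigma=m-\frac{n}{2},\qquad p=\frac{n}{\sigma},\qquad
E(u)=\frac{E_{2m}(u)}{\mu(S^{n})},\qquad
I(u)=\left(\int u^{-p}\right)^{2/p}E(u).
\]
Then $I_{2m}=\mu(S^{n})^{2m/n}I$. The symmetric bilinear form of $E$ is denoted
by $E(u,\varphi)$.

\subsection{The spectrum and the Green's function of $P_{2m}$}

Let $\mathcal{H}_{k}$ be the space of spherical harmonics of degree $k$, with
dimension $d_{k}=O(k^{n-1})$ and orthonormal basis $(Y_{k,i})_{i}$. Recall that
$\sum_{i}Y_{k,i}^{2}\equiv d_{k}$. On $\mathcal{H}_{k}$ we have
$-\Delta_{S^{n}}=k(k+n-1)$, so the $i$th factor in (\ref{eqP}) equals
$(k+\frac{n}{2}+i)(k+\frac{n}{2}-i-1)$. Thus $P_{2m}$ acts on $\mathcal{H}_{k}$
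as multiplication by
\begin{equation}\label{eqlambda}
\lambda_{k}=(k-\sigma)(k-\sigma+1)\cdots(k+n+\sigma-1),
\end{equation}
a product of $2m$ factors. In particular $I(1)=\lambda_{0}$, $\lambda_{k}>0$
for $k>\sigma$, and $\lambda_{k}\sim k^{2m}$ as $k\to\infty$.

For the rest of this section $n$ is odd. Then $\sigma$ is not an integer, no
$\lambda_{k}$ vanishes, and
\begin{equation}\label{eqratio}
\frac{\lambda_{k+1}}{\lambda_{k}}=\frac{k+n+\sigma}{k-\sigma},\qquad
\lambda_{1}=-(p+1)\lambda_{0}.
\end{equation}
Define
\[
Tf(x)=\frac{1}{\kappa}\int(1-x\cdot y)^{\sigma}f(y)\,dy,\qquad
\kappa=\int(1-y_{1})^{\sigma}\,dy,
\]
where $dy$ is the normalized measure. The next two lemmas are classical (cf.\
\cite{B} and \cite[Lemma 3]{FKT}); we recall their proofs.

\begin{lemma}\label{lemGreen}
$T$ acts on $\mathcal{H}_{k}$ as multiplication by $\lambda_{0}/\lambda_{k}$.
That is, $T=\lambda_{0}P_{2m}^{-1}$.
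\end{lemma}

\begin{proof}
Write $(s)_{k}=s(s+1)\cdots(s+k-1)$. By the Funk--Hecke and Rodrigues formulas
(see \cite{M}), $T$ acts on $\mathcal{H}_{k}$ as a constant independent of $k$
times
\begin{multline*}
\frac{(-1)^{k}}{2^{k}(\frac{n}{2})_{k}}\int_{-1}^{1}(1-t)^{\sigma}
\frac{d^{k}}{dt^{k}}(1-t^{2})^{k+\frac{n}{2}-1}\,dt\\
=\frac{(-\sigma)_{k}}{2^{k}(\frac{n}{2})_{k}}\int_{-1}^{1}
(1-t)^{\sigma+\frac{n}{2}-1}(1+t)^{k+\frac{n}{2}-1}\,dt.
\end{multline*}
We integrated by parts $k$ times, and the boundary terms vanish. By the beta
integral, the last expression is a constant independent of $k$ times
$(-\sigma)_{k}/(n+\sigma)_{k}$. This quotient is $\lambda_{0}/\lambda_{k}$ by
(\ref{eqratio}), and $T1=1$ fixes the constant.
\end{proof}

\subsection{M\"obius transformations and the barycenter}

We use two standard facts. Every M\"obius transformation $\phi$ satisfies
\begin{equation}\label{eqMob}
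1-\phi(x)\cdot\phi(y)=J_{\phi}(x)^{1/n}J_{\phi}(y)^{1/n}(1-x\cdot y).
\end{equation}
The Jacobians of M\"obius transformations are exactly the functions
$\ell_{a}^{-n}$, where
\[
\ell_{a}(x)=\sqrt{1+|a|^{2}}+a\cdot x,\qquad a\in\mathbb{R}^{n+1}.
\]
Put $u_{\phi}=J_{\phi}^{-\sigma/n}\,u\circ\phi$. The map $u\mapsto u_{\phi}$ is
a linear automorphism of $H^{m}(S^{n})$ preserving $V_{m}$, and
$(u_{\phi})_{\psi}=u_{\phi\circ\psi}$.

\begin{lemma}\label{lemInv}
$I(cu_{\phi})=I(u)$ for all $u\in V_{m}$, $c>0$ and M\"obius transformations
$\phi$.
\end{lemma}

\begin{proof}
$I$ is homogeneous of degree zero, and a change of variables gives
$\int u_{\phi}^{-p}=\int u^{-p}$. By (\ref{eqMob}),
$(Tf)_{\phi}=T(J_{\phi}^{1+\sigma/n}f\circ\phi)$. For smooth $u$, Lemma
\ref{lemGreen} turns this into
$P_{2m}u_{\phi}=J_{\phi}^{1+\sigma/n}(P_{2m}u)\circ\phi$. Hence
$E(u_{\phi})=E(u)$, and this extends to $H^{m}(S^{n})$ by density.
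\end{proof}

Let $X$ be the space of $v\in H^{m}(S^{n})$ that are $L^{2}$ orthogonal to
$\mathcal{H}_{0}\oplus\mathcal{H}_{1}$. We call $u\in V_{m}$ \emph{balanced} if
$\int u=1$ and $\int ux=0$. Equivalently, $u=1+v$ with $v\in X$, and then
\begin{equation}\label{eqsplit}
E(u)=\lambda_{0}+E(v).
\end{equation}
The following lemma is proved in \cite{H} by a degree argument. As with the
usual conformal barycenter, one can also obtain it by minimization.

\begin{lemma}\label{lemBal}
For every $u\in V_{m}$ there are $c>0$ and a M\"obius transformation $\phi$
such that $cu_{\phi}$ is balanced.
\end{lemma}

\begin{proof}
If $J_{\phi^{-1}}=\ell_{a}^{-n}$, then
$\int u_{\phi}=\int u\,\ell_{a}^{-n-\sigma}$. For $|a|\geq1$ we have
\[
\ell_{a}(x)=\sqrt{1+|a|^{2}}-|a|+\frac{|a|}{2}\left\vert x+\frac{a}{|a|}\right\vert^{2}
\leq\frac{1}{|a|}\quad\text{when }\left\vert x+\frac{a}{|a|}\right\vert\leq\frac{1}{|a|}.
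\]
Hence $\int u\,\ell_{a}^{-n-\sigma}\geq c_{n}|a|^{\sigma}\min u\to\infty$ as
$|a|\to\infty$, and $\int u_{\phi}$ attains its minimum at some $\phi$. For
$w=u_{\phi}$, the function $a\mapsto\int w\,\ell_{a}^{-n-\sigma}$ is then
minimal at $a=0$. Its gradient there is $-(n+\sigma)\int wx$, so $w/\int w$ is
balanced.
\end{proof}

The maps $u\mapsto cu_{\phi}$ are linear and preserve $I$, so they preserve
minimizers, critical points and instability. It is therefore enough to study
balanced functions.

\subsection{The second variation}

\begin{lemma}\label{lemVar}
Let $u$ be a balanced critical point of $I$, and let
$f=u^{-p-1}/\int u^{-p-1}$. Then
\begin{equation}\label{eqEL}
u=Tf,\qquad\int f=1,\qquad\int fx=0,\qquad E(u)=\lambda_{0}\int fu.
\end{equation}
The second variation of $I$ at $u$ is a positive multiple of
\begin{equation}\label{eqH}
H(\varphi)=E(\varphi)-\lambda_{1}\int\frac{f\varphi^{2}}{u}
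-(p+2)\lambda_{0}\frac{\left(\int f\varphi\right)^{2}}{\int fu}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varphi\in H^{m}(S^{n})$, and put $\alpha=\int f\varphi/\int fu$ and
$\beta=\int f\varphi^{2}u^{-1}/\int fu$. By Taylor's formula, $I(u+t\varphi)$
is the positive constant $(\int u^{-p})^{2/p}$ times
\[
\Big(1-2\alpha t+\big((p+1)\beta+(2-p)\alpha^{2}\big)t^{2}+O(t^{3})\Big)
\Big(E(u)+2tE(u,\varphi)+t^{2}E(\varphi)\Big).
\]
The coefficient of $t$ vanishes, so $E(u,\varphi)=\alpha E(u)$. Taking
$\varphi=1$ gives $E(u)=\lambda_{0}\int fu$, and hence
$E(u,\varphi)=\lambda_{0}\int f\varphi$ for all $\varphi$. For
$\varphi\in\mathcal{H}_{k}$ this reads
$\lambda_{k}\int u\varphi=\lambda_{0}\int f\varphi$. Thus $\int fx=0$, and
$u=Tf$ by Lemma \ref{lemGreen}. The coefficient of $t^{2}$ is
\[
E(\varphi)+E(u)\big((p+1)\beta-(p+2)\alpha^{2}\big),
\]
which equals $H(\varphi)$ because $\lambda_{1}=-(p+1)\lambda_{0}$.
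\end{proof}

\section{The proof of Theorem \ref{thm}}\label{sec3}

For odd $n$ we have
$\mu(S^{n})=2\pi^{\frac{n+1}{2}}/\left(\frac{n-1}{2}\right)!$, and
(\ref{eqlambda}) gives
\[
\lambda_{0}=-\frac{(2n)!}{2^{2n+1}\,n!}\quad\text{if }\sigma=\frac12,\qquad
\lambda_{0}=\frac{3\,(2n+1)!}{2^{2n+3}\,n!}\quad\text{if }\sigma=\frac32.
\]
So $I_{2m}(1)=\lambda_{0}\,\mu(S^{n})^{2m/n}$ has the values stated in (i) and
(ii). Since $1_{\phi}=J_{\phi}^{-\sigma/n}$, Lemmas \ref{lemInv} and
\ref{lemBal} reduce both parts to the following statement: $I$ attains its
infimum, and the only balanced minimizer is $1$.

\subsection{$n$ is odd and $m=\frac{n+1}{2}$}

Here $\sigma=\frac12$, $\lambda_{0}<0$, $\lambda_{1}=(2n+1)|\lambda_{0}|$, and
$\lambda_{k}>0$ for all $k\geq1$. In particular $E^{1/2}$ is a norm on $X$
equivalent to the $H^{m}$ norm. The next estimate takes the place of the fact,
used in \cite{HY1,H,FKT}, that a function with a zero has nonnegative energy.

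\begin{lemma}\label{lemSup}
Every $v\in X$ satisfies
$\displaystyle\max_{S^{n}}v^{2}\leq\frac{n}{2n+1}\,\frac{E(v)}{|\lambda_{0}|}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemGreen},
\[
\frac{1}{\kappa}(1-x\cdot y)^{1/2}
=\sum_{k\geq0}\frac{\lambda_{0}}{\lambda_{k}}\sum_{i}Y_{k,i}(x)Y_{k,i}(y).
\]
The series converges uniformly, because $d_{k}/\lambda_{k}=O(k^{-2})$. Setting
$y=x$ gives $\sum_{k\geq0}d_{k}/\lambda_{k}=0$, that is,
\[
\sum_{k\geq2}\frac{d_{k}}{\lambda_{k}}
=\frac{1}{|\lambda_{0}|}-\frac{n+1}{\lambda_{1}}=\frac{n}{(2n+1)|\lambda_{0}|}.
\]
For $v=\sum_{k\geq2}\sum_{i}c_{k,i}Y_{k,i}$, the Cauchy--Schwarz inequality
now gives
\[
v(x)^{2}\leq\Big(\sum_{k\geq2}\sum_{i}\lambda_{k}c_{k,i}^{2}\Big)
\Big(\sum_{k\geq2}\sum_{i}\frac{Y_{k,i}(x)^{2}}{\lambda_{k}}\Big)
=E(v)\sum_{k\geq2}\frac{d_{k}}{\lambda_{k}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (i)]
Since $I(1)<0$, there is a minimizing sequence of balanced functions $1+v_{j}$
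with negative energy. By (\ref{eqsplit}), $E(v_{j})<|\lambda_{0}|$. Hence
$(v_{j})$ is bounded in $X$, and $v_{j}^{2}\leq\frac12$ by Lemma \ref{lemSup}.
A subsequence converges weakly in $X$, and therefore uniformly, to some $v$
with $v^{2}\leq\frac12$. Along it, $\int(1+v_{j})^{-p}\to\int(1+v)^{-p}$ and
$E(v)\leq\liminf E(v_{j})$. So $1+v$ is a minimizer.

Now let $u=1+v$ be any balanced minimizer, and let $f$ and $H$ be as in Lemma
\ref{lemVar}. Since $\int fx_{j}=0$ and $\sum_{j}x_{j}^{2}=1$,
\[
0\leq\sum_{j=1}^{n+1}H(x_{j})=\lambda_{1}\left(1-\int\frac{f}{u}\right).
\]
Thus $\int f/u\leq1$. By the Cauchy--Schwarz inequality, (\ref{eqEL}) and
(\ref{eqsplit}),
\[
1=\left(\int f\right)^{2}\leq\int\frac{f}{u}\,\int fu\leq\int fu
=1-\frac{E(v)}{|\lambda_{0}|}.
\]
Hence $v=0$.
\end{proof}

\subsection{$n$ is odd and $m=\frac{n+3}{2}$}

\begin{proof}[Proof of part (ii)]
We follow \cite{GYZ}. Here $\lambda_{0}>0$ and $\lambda_{k}>0$ for $k\geq2$.
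If $u=1+v$ is balanced, then $\int u^{-p}\geq1$ by Jensen's inequality, and
$E(u)=\lambda_{0}+E(v)\geq\lambda_{0}$. So $I(u)\geq\lambda_{0}=I(1)$, with
equality only if $v=0$.
\end{proof}

\subsection{$n$ is odd and $m\geq\frac{n+5}{2}$}

\begin{proof}[Proof of part (iii)]
Let $u$ be a critical point, which we may take to be balanced, and let $f$ and
$H$ be as in Lemma \ref{lemVar}. Put $k=\sigma-\frac12\geq2$. In
(\ref{eqlambda}), $\lambda_{k}$ has one negative factor and $\lambda_{0}$ has
$k+1$. So $\lambda_{k}<0$, and the sign of $\lambda_{0}$ is $(-1)^{k+1}$. We
show that $H$ takes a negative value on $\mathcal{H}_{k}$.

Suppose $k$ is even, so that $\lambda_{0}<0<\lambda_{1}$. As $d_{k}\geq2$,
there is a nonzero $\varphi\in\mathcal{H}_{k}$ with $\int f\varphi=0$. By
(\ref{eqH}), $H(\varphi)\leq\lambda_{k}\int\varphi^{2}<0$.

Suppose $k$ is odd, so that $k\geq3$ and $\lambda_{1}<0<\lambda_{0}$. By
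(\ref{eqEL}) and Jensen's inequality for the probability density $f$,
\[
\kappa\,u(x)=\int(1-x\cdot y)^{\sigma}f(y)\,dy
\geq\left(\int(1-x\cdot y)f(y)\,dy\right)^{\sigma}=1.
\]
Hence $\int f/u\leq\kappa\leq2^{\sigma-1}\int(1-y_{1})\,dy=2^{k-\frac12}$. The
last term of (\ref{eqH}) contributes a nonpositive amount, so
\[
\frac{1}{d_{k}}\sum_{i}H(Y_{k,i})\leq\lambda_{k}+|\lambda_{1}|\int\frac{f}{u}
\leq-|\lambda_{k}|+2^{k-\frac12}|\lambda_{1}|.
\]
On the other hand, by (\ref{eqratio}),
\[
\frac{|\lambda_{k}|}{|\lambda_{1}|}=\prod_{j=1}^{k-1}\frac{n+\sigma+j}{\sigma-j}
=\prod_{j=1}^{k-1}\frac{n+\sigma+j}{j+\frac12}>3\cdot2^{k-2}>2^{k-\frac12}.
\]
Indeed, every factor of the second product exceeds $2$ because $\sigma>j+1$,
and its first factor is at least $\frac{11}{3}$. Therefore $H(Y_{k,i})<0$ for
some $i$.

Thus every critical point is unstable. A local minimizer would be a critical
point with nonnegative second variation, so there is none.
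\end{proof}

\subsection{$n$ is even}

\begin{proof}[Proof of part (iv)]
Now $\sigma$ is a positive integer. By (\ref{eqlambda}), $\lambda_{k}=0$ for
$k\leq\sigma$ and $\lambda_{k}>0$ for $k>\sigma$. Hence $P_{2m}\geq0$, and its
kernel is $\mathcal{H}_{0}\oplus\dots\oplus\mathcal{H}_{\sigma}$, the space of
restrictions of polynomials of degree at most $\sigma$. It follows that
$I\geq0$, with equality exactly at the positive elements of the kernel.
\end{proof}

\section{Further remarks}\label{sec4}

The proofs of (i) and (ii) do not require $P_{2m}$ to be a differential
operator. Let $n\geq1$ be arbitrary, let $\sigma>0$ be a non-integer, put
$m=\frac{n}{2}+\sigma$, and define $P_{2m}$ by the eigenvalues
$\lambda_{k}=\Gamma(k+n+\sigma)/\Gamma(k-\sigma)$. Then (\ref{eqratio}) and the
lemmas of Section \ref{sec2} are unchanged. The proof of (i) applies for
$0<\sigma<1$, with $d_{k}/\lambda_{k}=O(k^{-1-2\sigma})$ and with
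$\frac{n(1-\sigma)}{n+\sigma}<1$ as the constant in Lemma \ref{lemSup}. The
proof of (ii) applies for $1<\sigma<2$, as in \cite{GYZ}. This recovers the
sharp inequalities of \cite{FKT} for positive functions, with their cases of
equality.

For $0<\sigma<1$, the reversed Hardy--Littlewood--Sobolev inequality, which is
the input in \cite{GYZ}, now becomes a consequence. Given a continuous $f>0$,
let $u=Tf\in V_{m}$ and $q=\frac{p}{p+1}=\frac{n}{n+\sigma}$. Since
$E(u)=\lambda_{0}\int fu$ and $\lambda_{0}<0$, the inequality
$I(u)\geq\lambda_{0}$ says that $(\int u^{-p})^{2/p}\int fu\leq1$. H\"older's
inequality then gives
\[
\left(\int f^{q}\right)^{2/q}\leq\left(\int fu\right)^{2}
\left(\int u^{-p}\right)^{2/p}\leq\int f\,Tf,
\]
with equality for $f=1$. This is the sharp inequality of \cite{DZ}, in its
quadratic form on the sphere, for the kernel $|x-y|^{2\sigma}$.

\end{document}
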